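\documentclass[11pt]{article}
\usepackage{palatino,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\w}{\mathsf{wt}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\val}{\mathsf{val}}

\begin{document}

\title{{\bf Polylogarithmic Hardness for Shortest Path Interdiction,\\
and Optimal Hardness for Length-Bounded Edge Cut}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove new hardness of approximation results for three problems in which an $s$-$t$ connection must be delayed rather than destroyed.
\begin{itemize}
\item {\em Shortest Path Interdiction} has no $(\log n)^{1/2-\epsilon}$-approximation unless NP has quasi-polynomial time algorithms, even in undirected graphs with unit lengths and costs. The proof uses only the PCP theorem. Earlier results ruled out constant factors and went through the Unique Games Conjecture (UGC)~\cite{Lee17}.

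\item Under the UGC, {\em Length-Bounded Edge Cut} in undirected graphs with length bound $l$ is hard to approximate within $\Omega(l)$. This is optimal up to a constant. It improves the $\Omega(\sqrt l)$ bound of Lee~\cite{Lee17} and answers his question of whether the edge version admits better algorithms.

\item Under the standard UGC, {\em Resource Minimization for Fire Containment} has no constant-factor approximation. Lee's proof of this bound needed a stronger conjecture.
\end{itemize}
The first result comes from a general reduction. The deletion problem for any system of monotone two-variable constraints can be written into the {\em surplus of an interdiction budget}, losing only a factor of two in the gap.
\end{abstract}

\section{Introduction}
A minimum $s$-$t$ cut can be computed exactly, but the problem becomes NP-hard if we only ask that $s$ and $t$ end up far apart. For a long time, only small constant hardness factors were known for problems of this kind. Lee~\cite{Lee17} introduced {\em length-control dictatorship tests} and used them to rule out every constant factor, assuming the Unique Games Conjecture (UGC,~\cite{Khot02}) or a variant of it. A proof of the UGC has recently been announced~\cite{OpenAI26}. Given that proof, every result below that assumes the UGC is a plain NP-hardness result.

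Three limitations remain even if the UGC is granted. First, the conjecture concerns fixed parameters, so it gives no explicit hardness factor that grows with the size of the graph. Second, for edge deletion in undirected graphs, the known tests recover only the square root of the integrality gap. Third, the result of~\cite{Lee17} on fire containment needs an expansion property that is not part of the UGC.

We overcome the first limitation for Shortest Path Interdiction, by a reduction that uses no long code, no Fourier analysis and no parallel repetition theorem. We remove the other two with a new dictatorship test.

\subsection{Problems and Results}

\paragraph{Shortest Path Interdiction.}
The input is a graph $G$, two vertices $s,t$ and a budget $K$. We delete at most $K$ edges so as to maximize the $s$-$t$ distance, and write $\val(G,K)$ for the optimum. Also called the {\em most vital edges} problem, it was shown to be NP-hard by Ball et al.~\cite{BGV89}. Khachiyan et al.~\cite{KBB08} ruled out factors below $2$, and Lee~\cite{Lee17} ruled out all constants under the UGC. Our main result gives an explicit growing factor under standard assumptions.

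\begin{thm}\label{thm:spi}
Consider Shortest Path Interdiction in undirected $n$-vertex graphs with unit lengths and unit deletion costs. No polynomial time algorithm approximates it within
\begin{enumerate}
\item a constant factor, unless $\mathrm{P}=\mathrm{NP}$;
\item a factor $(\log n)^{1/2-\epsilon}$ for a fixed $\epsilon>0$, unless $\mathrm{NP}\subseteq \mathrm{DTIME}(2^{(\log n)^{O(1)}})$;
\item a factor $o(\sqrt{\log n/\log\log n})$, unless $\mathrm{NP}\subseteq\bigcap_{\gamma>0}\mathrm{DTIME}(2^{n^\gamma})$.
\end{enumerate}
The same holds for vertex deletion and for directed graphs.
\end{thm}

Along the way we show that interdiction captures a wide class of minimization problems. An instance of {\em Monotone Deletion} has variables $y_v\in\{0,\dots,D\}$, lower and upper bounds on individual variables, and constraints of the form $y_v\le g(y_u)$. Each constraint has its own nondecreasing function $g:\{0,\dots,D\}\to\{0,\dots,D\}$, given by a table, and a positive integer weight, given in unary. The goal is to respect the bounds and minimize the weight of the violated constraints.

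The constraints $y_v\le y_u+c$ already express Feedback Arc Set, Length-Bounded Edge Cut, and the problem of deleting the fewest arcs to destroy all negative cycles (for polynomially bounded integer lengths).

\begin{thm}\label{thm:universal}
Given an instance of Monotone Deletion and integers $k\ge1$, $L\ge2$ in unary, one can compute in polynomial time an undirected graph $G$ with unit lengths and costs, and positive integers $K,\Delta$, such that the following holds.
\begin{itemize}
\item If the optimum is at most $k$, then $\val(G,K)\ge L\Delta/2$.
\item If the optimum is at least $Lk$, then $\val(G,K)\le\Delta$.
\end{itemize}
\end{thm}

Thus a hardness gap for any problem in this class carries over to undirected interdiction.

\paragraph{Length-Bounded Cut.}
Here we are given a number $l$, and we delete as few edges or vertices as possible to make the $s$-$t$ distance at least $l$. Repeatedly deleting a whole short path gives an $l$-approximation; see Baier et al.~\cite{BEH10} and Chlamt\'a\v{c} and Kolman~\cite{CK20} for refinements. Under the UGC, Lee~\cite{Lee17} proved hardness $\Omega(l)$ for vertex deletion and for directed graphs. For edges of undirected graphs he obtained $\Omega(\sqrt l)$, and asked whether this case has better algorithms. As a function of $l$, and up to a constant, it does not.

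\begin{thm}\label{thm:edge}
Assume the UGC. For every fixed $l>1200$, Length-Bounded Edge Cut in undirected graphs with unit lengths and costs is NP-hard to approximate within a factor $l/1200$.
\end{thm}

\paragraph{RMFC.}
In {\em Resource Minimization for Fire Containment (RMFC)}, one vertex of a graph burns on Day~$0$. On each later day we permanently save up to $B$ vertices that are not burning, and then every unsaved neighbor of a burning vertex catches fire. We seek the least $B$ for which a given set $T$ can be kept entirely from burning. King and MacGillivray~\cite{KM10} ruled out factors below $2$. Lee~\cite{Lee17} ruled out all constants under a version of the UGC with an added vertex expansion requirement, similar to that of Bansal and Khot~\cite{BK09}. We show that this requirement is unnecessary.

\begin{thm}\label{thm:fire}
Assume the UGC. Then RMFC in undirected graphs is NP-hard to approximate within every constant factor.
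\end{thm}

\paragraph{What remains open.}
We do not determine the approximability of these problems as a function of $n$. The proof of Theorem~\ref{thm:spi} needs the budget to be respected exactly, so it gives no bicriteria hardness and does not transfer to Length-Bounded Cut or RMFC. Theorem~\ref{thm:fire} concerns general graphs, whereas the result of~\cite{Lee17} also covers layered graphs.

\subsection{Techniques}
Suppose that a graph contains many edge-disjoint $s$-$t$ paths of length zero, which we call {\em rails}. Every useful interdiction cuts each rail, and this uses up almost the entire budget. Let the {\em surplus} be what is left. A rail that is cut once places its vertices next to $s$ or next to $t$ in a monotone way, so undirected rails can enforce implications. A vertex at an intermediate distance forces a second cut in its rail. That second cut, however, serves an entire interval of the rail. The surplus therefore measures the cost of a cut problem in which a whole chain of edges is bought for one price. We call this problem {\em Chain Cut}.

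To prove that Chain Cut is hard, we consider {\em questions} consisting of $h$ clauses of a 3CNF formula, with one literal chosen on the variables of each clause. A solution must pick an answer to every question, meaning a satisfying assignment for each of its clauses. If we replace a literal that the answer makes false by one that it makes true, the answer moves up in a natural ordering. Repeated replacements thus form a chain. A satisfying assignment gives the same answer along such a chain, and pays once every $\Omega(\sqrt h)$ steps on average. This is the average length of a chain in a symmetric chain partition of the cube~\cite{BTK51}. If the formula is far from satisfiable, a direct count shows that every solution pays at a constant fraction of the steps.

For Length-Bounded Cut we keep the layered graph with parallel short and long edges from~\cite{Lee17}, which in turn follows the integrality gaps of~\cite{BEH10}. The square root in~\cite{Lee17} is the price of a majority-type cut of the short edges. We add undeletable {\em mixing edges} inside each layer. They make the distance from $s$ Lipschitz in the $\ell_\infty$ metric, so without an influential coordinate it is nearly constant on the layer. To delay a path at that layer, one must then delete half of its short edges. The resulting bicriteria gap also gives Theorem~\ref{thm:fire}, since a delayed fire leaves more days for protecting $T$.

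\section{Preliminaries}

\paragraph{Graph Terminologies.}
Our constructions are undirected multigraphs in which each edge $e$ has a deletion cost $\w(e)$ and a length $\len(e)$. We extend $\val(G,K)$ to this setting by bounding the total weight of the deleted edges by $K$. To bound distances from below, we exhibit a {\em potential} $\varphi$ on the vertices that changes by at most $\len(e)$ across each surviving edge $e$. The $s$-$t$ distance is then at least $\varphi(t)-\varphi(s)$.

\begin{lem}\label{lem:unweight}
Let $G$ have positive integer weights and integer lengths at least $2$. Form $G'$ by replacing each edge $e$ with $\w(e)$ internally disjoint paths of $\len(e)$ unit edges. Form $G''$ from $G'$ by replacing each original vertex other than $s,t$ with $N$ twins. Then $\val(G,K)$ equals the largest distance obtainable by deleting at most
\begin{enumerate}
\item $K$ edges of $G'$;
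\item $K$ arcs of the bidirected version of $G'$;
\item $K$ non-terminal vertices of $G''$ (or of its bidirected version), provided $K<N$.
\end{enumerate}
\end{lem}
\begin{proof}
The paths replacing $e$ provide a connection of length $\len(e)$ until all $\w(e)$ of them are hit. Fewer than $N$ deletions cannot exhaust a class of twins, and twins create no shorter paths. This proves (1) and (3). For (2), deleting an arc achieves no more than deleting its underlying edge. Conversely, given a set of deleted edges, use the resulting distance from $s$ as a potential. For each deleted edge it is enough to delete the arc, if any, along which the potential increases.
\end{proof}

\paragraph{Gap 3SAT.}
We use the PCP theorem in the following form.

\begin{thm}[\cite{AS98,ALMSS98}; see also~\cite{Hastad01}]\label{thm:pcp}
There is a constant $\delta>0$ for which the following problem is NP-hard. Given a CNF formula with exactly three distinct variables in each clause, distinguish the case where it is satisfiable from the case where every assignment violates at least a $\delta$ fraction of the clauses.
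\end{thm}

\paragraph{Correlated Spaces.}
This paragraph is needed only in Section~\ref{sec:edge}. Let $\Omega$ be a finite set with the uniform measure. For $f:\Omega^R\to[0,1]$ with Efron--Stein decomposition $f=\sum_S f_S$, let $\Inf_j^{\le D}[f]=\sum_{S\ni j,\,|S|\le D}\|f_S\|_2^2$. These quantities sum to at most $D$, and they are the same for $f$ and $1-f$.

\begin{thm}[Mossel~\cite{Mossel10}]\label{thm:mossel}
Let $\nu$ be a distribution on $\Omega\times\Omega$ with uniform marginals, whose support is connected as a bipartite graph. For every $\alpha>0$ there are $\gamma,\tau>0$ and $D\in\mathbb N$ such that the following holds for all $R$. If $f,g:\Omega^R\to[0,1]$ both have mean at least $\alpha$ and
\[
\E_{(x,y)\sim\nu^{\otimes R}}[f(x)g(y)]\le\gamma,
\]
then some coordinate $j$ satisfies $\Inf_j^{\le D}[f]>\tau$ and $\Inf_j^{\le D}[g]>\tau$.
\end{thm}

Indeed, Lemma~2.9 of~\cite{Mossel10} bounds the correlation of $\nu$ away from $1$. In the absence of such a coordinate, Theorem~6.3 and Lemma~6.6 there bound the expectation from below by a positive Gaussian probability, minus an arbitrarily small error.

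\paragraph{Organization.}
Section~\ref{sec:chain} defines Chain Cut and proves its hardness. Section~\ref{sec:spi} reduces it to interdiction and proves Theorems~\ref{thm:spi} and~\ref{thm:universal}. Sections~\ref{sec:edge} and~\ref{sec:fire}, which do not depend on those two sections, prove Theorems~\ref{thm:edge} and~\ref{thm:fire}.

\section{Chain Cut}\label{sec:chain}
The following problem is a special case of Bundled Cut, which has been studied in parameterized complexity~\cite{KKPW22}.

\begin{defi}
An instance of {\em Chain Cut} has a set of {\em nodes}, including two special nodes $\bot$ and $\top$, a set of {\em hard constraints} $A\le B$ between nodes, and a set of {\em bundles} with positive weights. A bundle is a sequence of pairs $(A_1,B_1),\dots,(A_p,B_p)$, called {\em wires}, such that the hard constraints include
\[
A_j\le B_j\quad(j\le p),\qquad A_j\le A_{j+1},\quad B_j\le B_{j+1}\quad(j<p).
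\]
A {\em solution} is a map $f$ from nodes to $\{0,1\}$ with $f(\bot)=0$ and $f(\top)=1$ that satisfies all hard constraints. It {\em cuts} a wire $(A,B)$ if $f(A)=0$ and $f(B)=1$. Its cost $\cost(f)$ is the total weight of the bundles that contain a cut wire.
\end{defi}

In each bundle, the indices with $f(A_j)=0$ form a prefix and those with $f(B_j)=1$ form a suffix. Hence {\em the cut wires of a bundle are consecutive}.

\begin{thm}\label{thm:chain}
Let $\Phi$ be a formula as in Theorem~\ref{thm:pcp} with $m$ clauses, let $h\ge2$, and put $Q=(6m)^h$. In time $(mh)^{O(h)}$ one can construct an instance of Chain Cut, whose weights are multiples of $1/(3\cdot h!)$ and at most $1$, such that:
\begin{itemize}
\item If $\Phi$ is satisfiable, some solution has cost at most $4Q/\sqrt h$.
\item If every assignment violates at least a $\delta$ fraction of the clauses, every solution has cost at least $\delta Q/3$.
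\end{itemize}
\end{thm}

A {\em question} is a pair $q=(U,\lambda)$, where $U=(C_1,\dots,C_h)$ is a tuple of clauses, $\lambda=(\lambda_1,\dots,\lambda_h)$, and $\lambda_i$ is one of the six literals on the variables of $C_i$. There are $Q$ questions. An {\em answer} for $U$ is a tuple $J=(J_1,\dots,J_h)$, where $J_i$ is one of the seven assignments to the variables of $C_i$ that satisfy $C_i$. We require no consistency between different coordinates. Let $\Omega_U$ be the set of answers for $U$, and fix an arbitrary linear order on it. Define
\[
\key_q(J)=\sum_{i=1}^h 2^{i-1}\cdot\mathbf 1[\,J_i\text{ makes }\lambda_i\text{ true}\,].
\]
Let $<_q$ order $\Omega_U$ by increasing key, with ties broken by the fixed order. The tie-breaking rule does not depend on $\lambda$. The nodes, hard constraints and wires are as follows, where an equality stands for two inequalities.
\begin{itemize}
\item There is a node $(U,S)$ whenever $S\subseteq\Omega_U$ is an initial segment of $<_q$ for some question $q=(U,\lambda)$. We impose $(U,S)\le(U,S')$ whenever $S\subseteq S'$. We also impose $(U,\emptyset)=\bot$ and $(U,\Omega_U)=\top$.

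\item There is a node $(\lambda,\theta)$ for each literal tuple $\lambda$ occurring in a question and each integer $0\le\theta\le2^h$. For every question $q=(U,\lambda)$ we impose
\begin{equation}\label{eq:share}
(\lambda,\theta)=\big(U,\{J:\key_q(J)<\theta\}\big).
\end{equation}

\item For each question $q=(U,\lambda)$ and each $J\in\Omega_U$, there is a wire
\[
[q,J]=\Big(\big(U,\{J':J'<_qJ\}\big),\ \big(U,\{J':J'\le_qJ\}\big)\Big).
\]
Wires with different indices $(q,J)$ are regarded as different.
\end{itemize}

To define the bundles, we build a digraph on the wires. There is an arc $[q,J]\to[q',J]$, in {\em direction} $i$, if $J_i$ makes $\lambda_i$ false and $q'$ is obtained from $q$ by replacing $\lambda_i$ with one of the three literals that $J_i$ makes true. The clause tuple $U$ is unchanged.

\begin{lem}\label{lem:monotone}
If $[q,J]\to[q',J]$ is an arc and $J'<_qJ$, then $J'<_{q'}J$.
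\end{lem}
\begin{proof}
Let $i$ be the direction. When we pass from $q$ to $q'$, the key of $J$ increases by $2^{i-1}$ and the key of $J'$ increases by at most $2^{i-1}$. So a strict inequality between the keys remains strict. A tie either becomes strict in the same direction, or is broken as before.
\end{proof}

By Lemma~\ref{lem:monotone}, every directed path of wires is a valid bundle. Let the {\em level} of $[q,J]$ be the number of $i$ for which $J_i$ makes $\lambda_i$ false. A wire of level $j$ has $3j$ outgoing arcs and $3(h-j)$ incoming arcs, and each arc lowers the level by one. Give every arc $e$ from level $j$ to level $j-1$ the value
\begin{equation}\label{eq:p}
p(e)=\frac1{3\max(j,\,h-j+1)}\le\frac2{3h}.
\end{equation}
At each wire, the incoming values sum to at most $1$, and so do the outgoing values.

Add a source and a sink, with arcs that bring both sums up to exactly $1$ at every wire. The result is a flow in an acyclic digraph whose values are multiples of $1/(3\cdot h!)$. Decompose it into weighted paths. These paths, with the source and sink removed, are our bundles. Every wire lies in bundles of total weight $1$, and every arc $e$ is used by bundles of total weight $p(e)$. The running time is as claimed.

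We now compute the cost of an arbitrary solution $f$. For a question $q=(U,\lambda)$, the values of $f$ on the initial segments of $<_q$ increase from $0$ to $1$. So there is a unique answer $J(q)$ for which $[q,J(q)]$ is cut, and an initial segment $S$ has $f(U,S)=1$ exactly when $J(q)\in S$. By~\eqref{eq:share}, $f(\lambda,\theta)=1$ exactly when $\key_q(J(q))<\theta$. Therefore
\begin{equation}\label{eq:local}
\key_q(J(q))\ \text{ depends only on $\lambda$, and not on $U$.}
\end{equation}
Call an arc {\em agreeing} if both of its ends are cut. The cut wires of a bundle are consecutive. Hence the number of its cut wires minus the number of its agreeing arcs is $1$ if it has a cut wire, and $0$ otherwise. Summing over the bundles with their weights gives
\begin{equation}\label{eq:cost}
\cost(f)=Q-\sum_{e\text{ agreeing}}p(e).
\end{equation}

\paragraph{Completeness.}
Let $\sigma$ satisfy $\Phi$, and let $\sigma_U\in\Omega_U$ be the answer that it induces. Set $f(U,S)=1$ if and only if $\sigma_U\in S$. The key of $\sigma_U$ depends only on $\lambda$, so~\eqref{eq:share} defines $f(\lambda,\theta)$ consistently. This is a solution with $J(q)=\sigma_U$, and every arc leaving a cut wire is agreeing.

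For a uniformly random question, the level $j$ of the cut wire has distribution $\mathrm{Bin}(h,\frac12)$. Since $\E|h-2j|\le\sqrt h$, equation~\eqref{eq:cost} gives
\[
\frac{\cost(f)}Q=\E\left[1-\frac{j}{\max(j,h-j+1)}\right]
\le\frac2h\,\E|h+1-2j|\le\frac{2(\sqrt h+1)}h\le\frac4{\sqrt h}.
\]

\paragraph{Soundness.}
Suppose that every assignment violates at least $\delta m$ clauses, and let $f$ be any solution.

\begin{lem}\label{lem:count}
Fix $i\in[h]$ and fix the pairs $(C_{i'},\lambda_{i'})$ for all $i'\ne i$. Among the $6m$ questions that extend these choices, there are at most $(9-3\delta)m$ agreeing arcs in direction $i$.
\end{lem}
\begin{proof}
Write $q(C,\xi)$ for the question with clause $C$ and literal $\xi$ in coordinate $i$. For a variable $x$, take any clause $C$ in which $x$ occurs, and let $\sigma(x)$ be the value given to $x$ by the $i$th component of $J(q(C,x))$. This value is the $i$th bit of the key. By~\eqref{eq:local} it does not depend on $C$, so $\sigma$ is a well-defined assignment.

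Fix a clause $C$, and partition the six literals $\xi$ on its variables into classes according to the answer $J(q(C,\xi))$. Agreeing arcs stay within a class. In the class of an answer $J$, they go from literals that $J_i$ makes false to literals that $J_i$ makes true. A class of size $z$ thus contains at most $\lfloor z^2/4\rfloor$ agreeing arcs. So $C$ contributes at most $9$ arcs if there is a single class, and at most $6$ otherwise.

If there is a single class, with answer $J$, then $\sigma$ agrees with $J_i$ on all three variables of $C$. In that case $\sigma$ satisfies $C$. Hence at least $\delta m$ clauses contribute at most $6$ arcs each.
\end{proof}

There are $h(6m)^{h-1}$ ways to make the choices in Lemma~\ref{lem:count}. By~\eqref{eq:p} and~\eqref{eq:cost},
\[
\cost(f)\ge Q-\frac2{3h}\cdot h(6m)^{h-1}\cdot(9-3\delta)m=\frac{\delta Q}3.
\]
This proves Theorem~\ref{thm:chain}. The gap between the two cases is $\delta\sqrt h/12$.

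\section{Shortest Path Interdiction}\label{sec:spi}

\subsection{Reduction from Chain Cut}

\begin{thm}\label{thm:rails}
Theorem~\ref{thm:universal} holds with Chain Cut, with integer weights given in unary, in place of Monotone Deletion.
\end{thm}

We may assume that the hard constraints include $\bot\le A\le\top$ for every node $A$. Let $W=(L-1)k+1$. A {\em rail of weight $w$} is an $s$-$t$ path whose edges all have length $0$ and weight $w$. Different rails may share vertices, but each has its own edges. (The three-edge rail below is the classical way to simulate an arc in an undirected cut problem at a fixed additive cost; compare~\cite{PR75}.) We construct a multigraph $H$ as follows.
\begin{itemize}
\item Start with $s$, $t$ and one vertex for each node. Add the edges $s\bot$ and $\top t$, each of length $0$ and weight $W$.

\item For each hard constraint $A\le B$ with $A\ne B$, add a {\em constraint rail} $(s,A,B,t)$ of weight $W$.

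\item For each bundle $\beta=((A_1,B_1),\dots,(A_p,B_p))$ and each $1\le i\le L-1$, add a rail
\[
(s,z^\beta_{i,1},\dots,z^\beta_{i,p},t)
\]
of weight $\w(\beta)$ on $p$ new vertices.

\item For the $j$th wire of $\beta$, add a path
\[
(A_j,z^\beta_{1,j},\dots,z^\beta_{L-1,j},B_j),
\]
called a {\em rung}. Its edges have length $1$ and weight $W$.
\end{itemize}
Let $\Lambda$ be the sum of the weights of all rails, counting each rail once. The budget is $K=\Lambda+(L-1)k$.

\paragraph{Completeness.}
\begin{lem}\label{lem:railyes}
If some solution $f$ has cost at most $k$, then $\val(H,K)\ge L$.
\end{lem}
\begin{proof}
Define $\varphi(s)=0$, $\varphi(t)=L$, $\varphi(A)=Lf(A)$ for each node $A$, and
\[
\varphi(z^\beta_{i,j})=(L-i)f(A_j)+i\,f(B_j).
\]
This function changes by at most $1$ across each rung edge, and it is constant on $s\bot$ and on $\top t$. Delete the rail edges across which it changes. Then $\varphi$ is a potential, so the distance is at least $L$.

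The function $\varphi$ is nondecreasing along every rail. On a constraint rail it takes only the values $0$ and $L$, so one edge is deleted. On the $i$th rail of $\beta$ its values lie in $\{0,i,L\}$, and the value $i$ occurs only at cut wires. So two edges of this rail are deleted if $\beta$ has a cut wire, and one otherwise. The total weight deleted is $\Lambda+(L-1)\cost(f)\le K$.
\end{proof}

\paragraph{Soundness.}
\begin{lem}\label{lem:railno}
If $\val(H,K)\ge2$, then some solution has cost at most $(L-1)k$.
\end{lem}
\begin{proof}
Fix a deletion of weight at most $K$ that leaves distance at least $2$. Every rail has a deleted edge; mark one on each rail. The marked edges have total weight $\Lambda$, so the unmarked deleted edges have total weight at most $(L-1)k<W$. Consequently every constraint rail loses exactly one edge, while the rungs and the edges $s\bot$ and $\top t$ survive.

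Let $d$ be the distance from $s$ after the deletion. Every node lies on a constraint rail, so it is joined by a surviving path of length $0$ to exactly one of $s$ and $t$. Set $f(A)=0$ in the first case and $f(A)=1$ in the second. Then $f(\bot)=0$ and $f(\top)=1$. If $A\le B$ is a hard constraint with $A\ne B$ and $f(A)=1$, then the deleted edge of its rail must be $sA$, and hence $f(B)=1$. So $f$ is a solution.

Suppose that the $j$th wire of a bundle $\beta$ is cut. Then $d(A_j)=0$ and $d(B_j)=d(t)\ge2$. Along the rung, $d$ is integral and changes by at most $1$ per edge, so $d(z^\beta_{i,j})=1$ for some $i$. This vertex has no surviving path of length $0$ to $s$ or to $t$. The $i$th rail of $\beta$ therefore loses an edge on each side of it, and one of these two edges is unmarked. Different bundles have different rails, so $\cost(f)$ is at most the weight of the unmarked deleted edges.
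\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rails}]
Let $n_0$ be the number of vertices of $H$. Change each length $\len(e)\in\{0,1\}$ to $2+2n_0\len(e)$, apply Lemma~\ref{lem:unweight} to obtain $G$, and put $\Delta=4n_0$.

If the optimum is at most $k$, Lemma~\ref{lem:railyes} gives $\val(G,K)\ge2n_0L=L\Delta/2$. If the optimum is at least $Lk$, then by Lemma~\ref{lem:railno} every deletion of weight at most $K$ in $H$ leaves a simple $s$-$t$ path of length at most $1$. This path has fewer than $n_0$ edges, so its new length is at most $\Delta$.
\end{proof}

\subsection{Final Results}

\begin{proof}[Proof of Theorem~\ref{thm:spi}]
Take the instance of Theorem~\ref{thm:chain} and multiply its weights by $3\cdot h!$. Apply Theorem~\ref{thm:rails} with
\[
k=\lfloor 3\cdot h!\cdot4Q/\sqrt h\rfloor,\qquad L=\lfloor\delta\sqrt h/12\rfloor,
\]
where $h$ is large enough that $L\ge2$. The optimum of the Chain Cut instance is at most $k$ in the completeness case and at least $Lk$ in the soundness case. We obtain, in time $(mh)^{O(h)}$, an interdiction instance with gap $L/2=\Omega(\sqrt h)$ on $n$ vertices, where $2^h\le n\le(mh)^{O(h)}$.
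\begin{itemize}
\item Taking $h$ to be a large constant proves the first claim.

\item For the second, we may assume $\epsilon<\frac12$. Take $h=\lceil(\log m)^{1/\epsilon}\rceil$. Then $n$ is quasi-polynomial in $m$ and $\log n=O(h^{1+\epsilon})$. Hence $(\log n)^{1/2-\epsilon}=o(\sqrt h)$.

\item For the third, fix $\gamma>0$ and take $h=\lceil m^\gamma\rceil$. Then $\log n/\log\log n=O_\gamma(h)$. An algorithm with the stated ratio would solve the problem of Theorem~\ref{thm:pcp} in time $2^{O(m^\gamma\log m)}$, and $\gamma$ is arbitrary.
\end{itemize}
Parts (2) and (3) of Lemma~\ref{lem:unweight} give the directed and vertex versions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
It suffices to convert Monotone Deletion into Chain Cut with the same optimum. We use the standard threshold encoding (see, e.g.,~\cite{HN94}). For $0\le j\le D+1$, a node $(v,j)$ represents the statement $y_v\ge j$. Impose $(v,0)=\top$, $(v,D+1)=\bot$ and $(v,j+1)\le(v,j)$. Express the bounds on $y_v$ by equating the appropriate nodes to $\top$ or $\bot$.

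Consider a constraint $y_v\le g(y_u)$. For $1\le j\le D$, let $j^*$ be the least $c$ with $g(c)\ge j$, or $D+1$ if there is none. The constraint holds exactly when $f(v,j)\le f(u,j^*)$ for all $j$. Create a bundle $(A_D,B_D),\dots,(A_1,B_1)$ of the same weight on new nodes. Besides the hard constraints required of a bundle, impose $A_j\le(u,j^*)$ and $(v,j)\le B_j$.

If this bundle has no cut wire, then $f(v,j)\le f(B_j)=f(A_j)\le f(u,j^*)$ for all $j$, so the constraint holds. Conversely, if the constraint holds, setting $f(A_j)=f(B_j)=f(v,j)$ cuts no wire. If it fails, we may set $f(A_j)=0$ and $f(B_j)=1$ for all $j$.
\end{proof}

\section{Length-Bounded Edge Cut}\label{sec:edge}
An instance of Unique Games consists of a biregular bipartite graph $(U\cup W,E)$ and a permutation $\pi_{uw}$ of $[R]$ for each edge $(u,w)$. A labeling $\ell:U\cup W\to[R]$ satisfies $(u,w)$ if $\ell(u)=\pi_{uw}(\ell(w))$. The {\em value} of the instance is the largest fraction of edges satisfied by one labeling.

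\begin{conj}[UGC~\cite{Khot02}]
For every $\eta>0$ there is an $R$ for which it is NP-hard to distinguish instances of value at least $1-\eta$ from instances of value at most $\eta$.
\end{conj}

\begin{thm}\label{thm:test}
Assume the UGC and fix integers $a,r\ge2$. Given an undirected multigraph with positive weights and with lengths in $\{1,a\}$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item Completeness: Deleting some edges of total weight at most $3$ makes the $s$-$t$ distance at least $ar$.
\item Soundness: Deleting any edges of total weight $k\le r$ leaves the $s$-$t$ distance at most $8r+2+4ak$.
\end{itemize}
The weights are rational, and they and their common denominator are polynomially bounded.
\end{thm}

Let $b=2r$ and $\Omega=\{0,\dots,ar-1\}$, and let $\mu$ be the uniform measure on $\Omega^R$. Let $\nu$ describe one step of the lazy walk on the path $\Omega$. That is, $x\in\Omega$ and $\zeta\in\{-1,0,1\}$ are uniform, and $y=x+\zeta$ if this lies in $\Omega$, while $y=x$ otherwise. Both marginals are uniform and the support is connected.

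Apply Theorem~\ref{thm:mossel} with $\alpha=\frac1{16}$ to get $\gamma,\tau,D$. We may assume $\gamma\le\frac1{16}$. Put
\[
M=\lceil4r/\gamma\rceil,\qquad P=(b+1)(ab+4)D/\tau,
\]
and choose $\eta>0$ with $\eta M(b+1)\le1$ and $\eta<1/(4P^2)$. None of these constants depends on $R$.

Given an instance of Unique Games, the vertices of our graph are $s$, $t$, and all triples $(i,v,x)$ with $0\le i\le b$, $v\in U\cup W$ and $x\in\Omega^R$. An edge is {\em undeletable} if it has weight $r+3$. For all $w\in W$, all $x\in\Omega^R$ and all applicable $i$, we add the following edges.
\begin{itemize}
\item Undeletable edges of length $1$ from $s$ to $(0,w,x)$ and from $(b,w,x)$ to $t$.

\item An undeletable {\em long edge} of length $a$ from $(i,w,x)$ to $(i+1,w,x)$.

\item A {\em short edge} of length $1$ and weight $\mu(x)/|W|$ from $(i,w,x)$ to $(i+1,w,x^+)$, where $x^+_j=(x_j+a)\bmod ar$.

\item An undeletable {\em mixing edge} of length $1$ from $(i,w,x)$ to $(i,w,y)$ whenever $\max_j|x_j-y_j|=1$. Here differences are taken in the integers.

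\item For each $(u,w)\in E$, a {\em link edge} of length $1$ and weight $M\mu(x)/|E|$ from $(i,w,x)$ to $(i,u,x\circ\pi_{uw}^{-1})$. The $\pi_{uw}(j)$th coordinate of $x\circ\pi_{uw}^{-1}$ is $x_j$.
\end{itemize}

\paragraph{Completeness.}
Let $\ell$ satisfy at least a $1-\eta$ fraction of $E$. Delete the short edge from $(i,w,x)$ to $(i+1,w,x^+)$ whenever $x_{\ell(w)}\ge ar-a$. Also delete all link edges of unsatisfied pairs $(u,w)$. The total weight is at most $b/r+\eta M(b+1)\le3$.

Consider $\psi(i,v,x)=ai-x_{\ell(v)}$. It is constant across surviving short edges and link edges. It changes by $a$ across long edges, and by at most $1$ across mixing edges. Moreover, $\psi\le0$ when $i=0$, and $\psi\ge ar$ when $i=b$. Hence the truncation of $\psi$ to $[0,ar]$, extended by $0$ at $s$ and by $ar$ at $t$, is a potential. The distance is at least $ar$.

\paragraph{Soundness.}
Suppose that the value is at most $\eta$. Delete any edges of total weight $k\le r$, and let $d$ be the resulting distance from $s$. The long edges give $d(i,w,x)\le ab+1$ for $w\in W$. Call $w\in W$ {\em spread} if there are a layer $i$ and an integer $\theta$ such that
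\begin{equation}\label{eq:spread}
\mu\{x:d(i,w,x)\le\theta\}\ge\tfrac18
\quad\text{and}\quad
\mu\{x:d(i,w,x)\ge\theta+4\}\ge\tfrac18.
\end{equation}

\begin{lem}\label{lem:spread}
Fewer than half of the vertices in $W$ are spread.
\end{lem}
\begin{proof}
For $v\in U\cup W$, let $\mathcal L(v)$ be the set of coordinates whose degree-$D$ influence exceeds $\tau$ for at least one of the functions $\mathbf 1[d(i,v,\cdot)\le\theta]$, with $0\le i\le b$ and $0\le\theta\le ab+3$. Then $|\mathcal L(v)|\le P$.

Call $(u,w)\in E$ {\em intact} if in every layer at most a $\gamma$ fraction of its link edges is deleted. A pair that is not intact accounts for deleted weight more than $\gamma M/|E|$. So such pairs form at most an $r/(\gamma M)\le\frac14$ fraction of $E$.

Let $(u,w)$ be intact, and let $w$ be spread, with $i,\theta$ as in~\eqref{eq:spread}. Define
\[
f(x)=\mathbf 1[d(i,w,x)\le\theta],\qquad
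g(y)=\mathbf 1[d(i,u,y\circ\pi_{uw}^{-1})\ge\theta+3].
\]
We have $\E f\ge\frac18$. Since link edges have length $1$, we also have $\E g\ge\frac18-\gamma\ge\frac1{16}$.

Suppose that $(x,y)$ is in the support of $\nu^{\otimes R}$ and $f(x)=g(y)=1$. Either $x=y$ or a mixing edge joins them, so $d(i,w,y)\le\theta+1$. The link edge of $(u,w)$ at $(i,w,y)$ must therefore be deleted. As $y$ is uniform, $\E[f(x)g(y)]\le\gamma$. Theorem~\ref{thm:mossel} now gives a coordinate $j\in\mathcal L(w)$ with $\pi_{uw}(j)\in\mathcal L(u)$.

If at least half of $W$ were spread, then by regularity this would apply to at least a quarter of $E$. Labeling each vertex with a random element of its list (arbitrarily if the list is empty) would satisfy an expected fraction at least $1/(4P^2)>\eta$ of the edges. This is a contradiction.
\end{proof}

For $w\in W$ and $0\le i<b$, let $c_i(w)$ be the fraction of the short edges of $w$ between layers $i$ and $i+1$ that are deleted. The average of $\sum_ic_i(w)$ over $w$ is at most $k$. By Markov's inequality and Lemma~\ref{lem:spread}, some $w$ is not spread and has $\sum_ic_i(w)\le2k$. Fix this $w$, and call $i$ {\em blocked} if $c_i(w)\ge\frac12$. At most $4k$ indices are blocked.

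Let $m_i$ be the least $\theta$ with $\mu\{x:d(i,w,x)\le\theta\}\ge\frac18$, and let
\[
X_i=\{x:m_i\le d(i,w,x)\le m_i+3\}.
\]
Since $w$ is not spread, $\mu(X_i)>\frac34$. We bound the growth of $m_i$ in two ways.
\begin{itemize}
\item For every $i<b$ there is some $x\in X_i\cap X_{i+1}$. Its long edge gives $m_{i+1}\le m_i+3+a$.
\item If $i$ is not blocked, a union bound gives some $x\in X_i$ with $x^+\in X_{i+1}$ whose short edge survives. Hence $m_{i+1}\le m_i+4$.
\end{itemize}
Since $m_0=1$, we conclude that
\[
d(t)\le m_b+1\le2+4b+4ak=8r+2+4ak.
\]
This proves Theorem~\ref{thm:test}.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Use Theorem~\ref{thm:test} with $a=20$ and $r=\lceil l/40\rceil$. Multiply the weights by their common denominator $Z$, double all lengths, and apply Lemma~\ref{lem:unweight}. In the completeness case, $3Z$ deletions give distance at least $40r\ge l$. In the soundness case, any set of at most $rZ/10$ deletions leaves distance at most
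\[
2(8r+2+8r)\le0.8\,l+36<l.
\]
The ratio between the two optima exceeds $r/30\ge l/1200$.
\end{proof}

\section{RMFC}\label{sec:fire}
Fix an integer $c\ge1$. Use Theorem~\ref{thm:test} with $a=40c$ and $r=a^2$, and put $l=26a^2$. Let $Z$ be a common denominator of the weights that is divisible by $l$. Set $K=3Z$, $B=K/l$ and $N=aZ+1$. Multiply the weights by $Z$, double the lengths, and form the graph $G''$ of Lemma~\ref{lem:unweight} with classes of $N$ twins. It is NP-hard to distinguish the following cases.
\begin{itemize}
\item Deleting some $K$ non-terminal vertices of $G''$ makes the $s$-$t$ distance at least $2a^3$.
\item Deleting any $aZ$ non-terminal vertices leaves the distance at most $2(12a^2+2)\le l$.
\end{itemize}

We extend $G''$ to an instance of RMFC. Replace each of $s$ and $t$ by $N$ twins. Let $V_l$ be the set of twins of $s$, let $V_1,\dots,V_{l-1}$ be new sets of $N$ vertices each, and let $V_0$ consist of a new vertex where the fire starts. Join $V_{i-1}$ completely to $V_i$ for $1\le i\le l$. Finally, let $T$ be a set of $2a^3B$ new vertices, each adjacent to all twins of $t$.

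\paragraph{Completeness.}
During Days $1,\dots,l$, save the $K=lB$ vertices whose deletion gives distance $2a^3$. The fire cannot pass $V_l$ during this period. No twin of $t$ then burns before Day $l+2a^3$, so no vertex of $T$ burns by the end of that day. We use Days $l+1,\dots,l+2a^3$ to save all of $T$. Thus $B$ vertices per day suffice.

\paragraph{Soundness.}
Consider a strategy that saves at most $cB$ vertices per day. Let $X$ be the set that it saves during the first $2l+1$ days. Then
\[
|X|\le3lcB=9cZ\le aZ<N,
\qquad
|X|\le78ca^2B<2a^3B=|T|.
\]
So each of $V_1,\dots,V_l$, the set of twins of $t$, and $T$ contains a vertex outside $X$. In addition, $G''$ has an $s$-$t$ path of length at most $l$ whose internal vertices avoid $X$. Together these give a path of length at most $2l+1$ from the origin of the fire to $T$ that avoids $X$. Its last vertex burns by Day $2l+1$.

Hence the optimum is at most $B$ in one case and more than $cB$ in the other. As $c$ was arbitrary, this proves Theorem~\ref{thm:fire}.

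\end{document}
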